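\documentclass{amsproc}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fp}{\mathbin{\Box}}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\TwoCat}{2\text{-}\mathbf{Cat}}
\newcommand{\VCat}{\mathcal V\text{-}\mathbf{Cat}}
\newcommand{\two}{\mathbf 2}
\newcommand{\three}{\mathbf 3}

\begin{document}

\title[The free product among closed structures]{The Free Product among the Closed Structures on Higher Operad Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

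\begin{abstract}
Weber showed that the algebras of a normalised $n$-operad carry a symmetric monoidal closed structure, the free product. We study the extent to which it is unique. It is initial among the monoidal structures with the same unit. For Gray categories, and for the sesqui-algebras of any well-pointed operad, it is the only biclosed such structure in which the tensor square of an arrow fails to commute. For strict and for Batanin--Leinster weak $n$-categories, with $2\leq n\leq\omega$, it is one of a proper class of symmetric monoidal closed structures, obtained from it by a twisting construction. For $2$-categories we classify all biclosed monoidal structures: there are the twisted free products and exactly seven others. This extends the theorem of Foltz, Kelly and Lair to dimension $2$, answers a question of Bourke and Gurski, and characterises the Gray tensor product.
\end{abstract}
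\maketitle
\tableofcontents

\section{Introduction}

To build semi-strict higher categories by iterated enrichment, one needs at each stage a tensor product, preferably closed, of the structures already built. So it matters which tensor products are available. In dimension $1$ Foltz, Kelly and Lair \cite{FKL} gave the complete answer: the only biclosed monoidal structures on $\Cat$ are the cartesian product and the funny tensor product. Weber \cite{Web} showed that the second of these has an analogue, the \emph{free product}, for the algebras of any normalised $n$-operad in the sense of Batanin \cite{Bat}. His theorem provides one structure and leaves open what others there may be.

The closest work on that question is by Bourke and Gurski \cite{BG}. For Gray categories they showed that no biclosed structure can capture weak transformations or give a monoidal model category, an obstruction which Bourke and Lobbia \cite{BL} avoid by using skew monoidal structures. For $2$-categories they listed five biclosed structures, namely the free product, the cartesian product and the three tensor products of Gray, and they left open whether there are more. In this article we strengthen Weber's theorem by results on both existence and uniqueness, and in the case of $2$-categories to a complete classification.

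In section(\ref{sec:free}) we recall the free product, note that it is initial, and prove a general existence theorem for ``twisted'' free products, of which Weber's symmetric monoidal structure is the untwisted case. This is applied in section(\ref{sec:twisted}). By theorem(\ref{thm:many}), for each $2\leq n\leq\omega$ the categories of strict and of weak $n$-categories have a proper class of inequivalent symmetric monoidal closed structures.

Section(\ref{sec:unique}) shows that semi-strict structures behave in the opposite way. By theorem(\ref{thm:unique}), on Gray categories, and on the sesqui-algebras of a well-pointed operad of any dimension, the free product is the only biclosed structure with terminal unit for which the square $\two\otimes\two$ does not commute. The method of cocategories used here comes from \cite{FKL}, and the use of interchange as an obstruction comes from \cite{BG}.

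Our main result is theorem(\ref{thm:main}) of section(\ref{sec:class}). The biclosed monoidal structures on $\TwoCat$ are the twisted free products, indexed by an explicit class of bipartite graphs, together with the three Gray products and four products of cartesian type. It follows that the pseudo Gray tensor product is the only one making Lack's model category of $2$-categories symmetric monoidal. We do not classify the structures on strict $n$-categories for $n\geq3$, nor those on Gray categories whose square commutes.

All $n$-operads are normalised, meaning that their only $0$-dimensional operation is the identity, and all maps of algebras are strict. Composites of cells inside a category or higher category are written by juxtaposition in \emph{diagrammatic} order, while $\circ$ has its usual meaning. Two monoidal structures on a category are \emph{isomorphic} when the identity functor can be made strong monoidal between them.

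\section{Free products and their twists}\label{sec:free}

\subsection{The setting}
Let $\C$ be complete and cocomplete. Let $I\in\C$ have no endomorphism but the identity, and suppose that $(-)_0=\C(I,-)$ has a right adjoint $\nabla$. The elements of $X_0$ are called the objects of $X$. In the notation of \cite{Web} one may take $\C=\mathcal G(V)^T$, where $V$ is complete with an initial object and $T$ is any monad over $\Set$ whose category of algebras is cocomplete. Then $I=T0$, and $\nabla S$ has object set $S$ and terminal homs.

Writing $\cdot$ for copowers, define $X\fp Y$ as the pushout of
\[ Y_0\cdot X\longleftarrow (X_0\times Y_0)\cdot I\longrightarrow X_0\cdot Y. \]
A map $F:X\fp Y\to Z$ consists of maps $F(-,y):X\to Z$ and $F(x,-):Y\to Z$ which agree on objects. These are the binary multimaps of \cite{Web}, so $\fp$ is the free product. Since $(-)_0$ is cocontinuous, $\fp$ is cocontinuous in each variable and $(X\fp Y)_0=X_0\times Y_0$.

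A \emph{unital bifunctor} is a functor $\otimes:\C\times\C\to\C$ with natural isomorphisms $I\otimes X\cong X\cong X\otimes I$. These agree at $X=I$, so on replacing $\otimes$ by an isomorphic functor we may take them to be identities. The maps $x\otimes Y$ and $X\otimes y$ assemble into a natural map
\[ \gamma:X\fp Y\longrightarrow X\otimes Y. \]
By naturality it is the only one which is the identity when either variable is $I$.

\subsection{Associators}
Substituting an object for one of the variables gives maps from $Y\otimes Z$, $X\otimes Z$ and $X\otimes Y$ into either bracketing of $X\otimes Y\otimes Z$. We call these maps the \emph{faces}. In a monoidal structure the associator is the identity when one variable is $I$, so by naturality it carries each face to the corresponding face.

\begin{lemma}\label{lem:faces}
Let $\otimes$ be a unital bifunctor for which $\gamma$ is bijective on objects and the faces of each $(X\otimes Y)\otimes Z$ are jointly epimorphic. Then $\otimes$ has at most one associator, and any family of isomorphisms $a:(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ preserving the faces is an associator. In that case any natural involution $X\otimes Y\cong Y\otimes X$ which is the identity when a variable is $I$ is a symmetry.
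\end{lemma}
\begin{proof}
Uniqueness and naturality are checked on faces. When a variable is $I$ one of the faces is the identity, so $a$ is the identity. This gives the triangle axiom. It also gives the pentagon when one of its four variables is $I$, as both sides then reduce to the same instance of $a$. The domain of a general pentagon is the triple product of $X\otimes Y$, $Z$ and $U$. Each of its faces arises by substituting objects for one or two of the four variables, so the general case follows by naturality. The same argument applies to the hexagon.
\end{proof}

\begin{theorem}\label{thm:twist}
Let $\cS$ be a class of bijective on objects maps of $\C$ which is stable under pushout. Let $\Phi,\Psi:\C\times\C\to\C$ be functors which, in each variable, are cocontinuous and invert the maps in $\cS$. Let
\[ \Psi(X,Y)\xleftarrow{\ j\ }\Phi(X,Y)\longrightarrow X\fp Y \]
be natural, with $j$ in $\cS$ and invertible when $X$ or $Y$ is $I$. Then the pushout $X\otimes Y$ is a unital bifunctor, cocontinuous in each variable, which satisfies the hypotheses of lemma(\ref{lem:faces}) and has a unique associator.
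\end{theorem}
\begin{proof}
Unitality and cocontinuity are clear, and $\gamma\in\cS$ as it is a pushout of $j$. If $X\to X'$ is in $\cS$ then $\Phi(-,Z)$ and $\Psi(-,Z)$ invert it. By pasting pushouts, $X'\otimes Z$ is then the pushout of $X\otimes Z$ and $X'\fp Z$ under $X\fp Z$. Applying this to $\gamma$ exhibits $(X\otimes Y)\otimes Z$ as the pushout of
\[ (X\fp Y)\otimes Z\longleftarrow (X\fp Y)\fp Z\longrightarrow (X\otimes Y)\fp Z. \]
By cocontinuity, a map from the left term to $W$ consists of maps $F_x:Y\otimes Z\to W$ and $F_y:X\otimes Z\to W$ which agree on the copies of $Z$. Since $\gamma$ is bijective on objects, a compatible map from the right term consists of maps $F_z:X\otimes Y\to W$ with prescribed restrictions to $X\fp Y$. Thus restriction to the faces identifies maps $(X\otimes Y)\otimes Z\to W$ with families $(F_x,F_y,F_z)$ which agree on the copies of $X$, $Y$ and $Z$. The mirror argument gives the same description for the other bracketing, and lemma(\ref{lem:faces}) applies.
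\end{proof}

The untwisted case gives Weber's structure with no accessibility hypothesis. For $\Cat$ the second assertion below is noted in \cite{BG}.

\begin{corollary}\label{cor:initial}
The free product is a symmetric monoidal closed structure on $\C$. It is initial among all monoidal structures with unit $I$: for each such $\otimes$, $\gamma$ is the unique natural map $\fp\to\otimes$ compatible with the unit and associativity constraints.
\end{corollary}
\begin{proof}
Take $\cS$ to be the isomorphisms and $\Phi=\Psi$ to be constant at the initial object. The symmetry comes from lemma(\ref{lem:faces}), and the internal hom $[Y,Z]$ is the pullback of
\[ Z^{Y_0}\longrightarrow\nabla(Z_0^{Y_0})\longleftarrow\nabla\C(Y,Z). \]
The compatibility of $\gamma$ with associators may be checked on the copies of $X$, $Y$ and $Z$ in $(X\fp Y)\fp Z$. By naturality this reduces to the case where two variables are $I$, and then all the maps involved are identities.
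\end{proof}

\section{Twisted free products of operad algebras}\label{sec:twisted}

\subsection{Overview}
In this section $\C$ is the category of algebras of an $n$-operad $A$, where $2\leq n\leq\omega$. It is locally finitely presentable, so a monoidal structure on it is biclosed iff it is cocontinuous in each variable. Discarding the cells of $X$ above dimension $k$ gives an algebra $X_k$ of the truncated operad. This functor has both adjoints, and the right adjoint inserts a unique higher cell between any parallel pair. Hence the class $\cS$ of maps which are bijective on objects and $1$-cells is stable under pushout. We give two kinds of twist for this class, one for strict and one for weak composition.

\subsection{Intervals}
An \emph{interval} is a cocategory whose object of coobjects is terminal (compare \cite{War}). Thus it is an object $H$ with points $e_0,e_1:1\to H$ and a map $\Delta:H\to H\vee H$, where $H\vee H$ is obtained by gluing $e_1$ in a first copy to $e_0$ in a second. A \emph{path} in $E$ is a map $u:H\to E$, and it goes from $u(e_0)$ to $u(e_1)$. The axioms say that the points and paths of $E$ form a category $P_HE$, with composition $u*v=(u,v)\circ\Delta$ and with the constant paths as identities.

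A \emph{two-object interval} is an interval in $\Cat$ whose objects are exactly $e_0\neq e_1$. We describe these by adapting Bergman's classification of comonoids in the category of monoids \cite{Ber}.

\begin{definition}
An \emph{inversion graph} $\Gamma$ consists of disjoint sets $U^+,U^-$ and a relation ${\rightharpoonup}\subseteq(U^+\times U^-)\cup(U^-\times U^+)$ such that $p\rightharpoonup q\rightharpoonup r$ implies $p=r$. The category $H_\Gamma$ is generated by arrows $e_0\to e_1$ indexed by $U^+$ and arrows $e_1\to e_0$ indexed by $U^-$, subject to $pq=1$ whenever $p\rightharpoonup q$.
\end{definition}

Write $h^{(i)}$ for an arrow $h$ in the $i$-th copy of $H$. The formulae
\begin{equation}\label{eq:prim}
\Delta p=p^{(1)}p^{(2)}\quad(p:e_0\to e_1),\qquad \Delta p=p^{(2)}p^{(1)}\quad(p:e_1\to e_0)
\end{equation}
on generators respect the relations and make $H_\Gamma$ an interval.

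\begin{proposition}\label{prop:intervals}
The assignment $\Gamma\mapsto H_\Gamma$ is a bijection from isomorphism classes of inversion graphs to isomorphism classes of two-object intervals.
\end{proposition}
\begin{proof}
Let $H$ be a two-object interval, and call a non-identity arrow \emph{primitive} if it satisfies (\ref{eq:prim}). Each arrow of $H\vee H$ or $H\vee H\vee H$ is uniquely a \emph{reduced word}, that is, a composable string of non-identity arrows in which neighbours come from different copies. By the counit laws, the letters of $\Delta h$ from either one copy compose to $h$.

Replacing each letter $y^{(1)}$ of $\Delta h$ by $\Delta y$, and each $z^{(2)}$ by $z^{(3)}$, gives a reduced word. By coassociativity the same word results from keeping the $y^{(1)}$ and expanding the $z^{(2)}$ in copies $2$ and $3$. Counting letters from the first copy shows that each $\Delta y$ has exactly one. So $\Delta y=p^{(2)}y^{(1)}q^{(2)}$ with $pq=y$, where $p$ or $q$ may be absent. If one is absent then $y$ is primitive. Otherwise coassociativity at $y$ reads
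\[ p^{(3)}p^{(2)}y^{(1)}q^{(2)}q^{(3)}=(\Delta p)^{(2,3)}\,y^{(1)}\,(\Delta q)^{(2,3)}, \]
so $p$ and $q$ are primitive. Since $h$ is the composite of the $y$'s, the primitives generate $H$.

Call a composable word $p_1\cdots p_k$ of primitives \emph{short} if no $p_ip_{i+1}$ is an identity. For $k\geq1$ the reduced word for $\Delta(p_1\cdots p_k)$ then has the $k+1$ letters
\[ p_1,\quad p_1p_2,\quad\ldots,\quad p_{k-1}p_k,\quad p_k. \]
So the composite determines $k$, $p_1$, $p_k$ and all the $p_ip_{i+1}$, and hence, by the case $k=2$, every $p_i$. Thus distinct short words have distinct composites. It follows that $H=H_\Gamma$, where $\Gamma$ consists of the primitives and $p\rightharpoonup q$ means $pq=1$.

Conversely, for any $\Gamma$ the rewriting rules $pq\mapsto1$ terminate, and they are confluent by the condition on $\rightharpoonup$. So the irreducible words are distinct arrows of $H_\Gamma$. They are short, and by the count of letters only those of length $1$ are primitive. Thus $\Gamma$ is recovered from $H_\Gamma$.
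\end{proof}

\subsection{Twisting by an interval}\label{ssec:H}
Suppose that $A$ agrees with the operad for strict $n$-categories in dimensions $\leq2$, so that each $Z_2$ is a $2$-category. Let $H$ be any interval in $\Cat$. Given $F:X\fp Y\to Z$ and $1$-cells $f:x\to x'$ of $X$ and $g:y\to y'$ of $Y$, we abbreviate $F(f,y)F(x',g)$ to $fg$ and $F(x,g)F(f,y')$ to $gf$. Longer words and higher cells are treated similarly.

\begin{definition}
An \emph{$H$-bimap} $(X,Y)\to Z$ is a map $F:X\fp Y\to Z$ together with a path $\chi_{f,g}$ from $fg$ to $gf$ in the relevant hom of $Z_2$, for all $1$-cells $f$ and $g$. This path must be constant if $f$ or $g$ is an identity, and
\begin{equation}\label{eq:chi}
\chi_{ff',g}=(f\chi_{f',g})*(\chi_{f,g}f'),\qquad \chi_{f,gg'}=(\chi_{f,g}g')*(g\chi_{f,g'}).
\end{equation}
\end{definition}

No naturality with respect to $2$-cells is required. The three biclosed monoidal structures of Gray on $\TwoCat$ \cite{Gray,Gray2} (see also \cite{BG}) classify the $H$-bimaps for which $\chi_{f,g}$ \emph{is} natural in $f$ and $g$, where $H$ is one of the preorders
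\[ e_0\to e_1,\qquad e_0\leftarrow e_1,\qquad e_0\cong e_1. \]
These are the lax, oplax and pseudo Gray products, and for each of them $\gamma$ is bijective on objects and $1$-cells. We write $\otimes_l$ for the first.

\begin{proposition}\label{prop:H}
The $H$-bimaps are classified by a unital bifunctor $\otimes_H$ which is cocontinuous in each variable. If $H$ is a two-object interval, then $\otimes_H$ has a unique associator, making it a biclosed monoidal structure.
\end{proposition}
\begin{proof}
Since $P_H$ preserves products, applying it to the homs of $Z_2$ gives a $2$-category $P_HZ$, whose underlying category is $Z_1$. This functor $\C\to\TwoCat$ is continuous and accessible, so it has a left adjoint $L$. An $H$-bimap is a map $F$ together with an extension of the induced functor $X_1\fp Y_1\to Z_1$ to a $2$-functor $X_1\otimes_lY_1\to P_HZ$. So $X\otimes_HY$ is the pushout of
\[ L(X_1\otimes_lY_1)\xleftarrow{\ j\ }L(X_1\fp Y_1)\longrightarrow X\fp Y. \]
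The two left terms are cocontinuous and invert $\cS$ in each variable, and $j$ is invertible when a variable is $I$.

If $H$ is a two-object interval then $P_H$ fixes chaotic categories. So it commutes with the right adjoints of the underlying category functors. Passing to left adjoints gives $(LB)_1\cong B_1$ naturally in $B$. Hence $j\in\cS$ and theorem(\ref{thm:twist}) applies.
\end{proof}

\subsection{A proper class of closed structures}
For an abelian group $G$, let $B^kG$ be the strict $n$-category with one cell in each dimension below $k$, with $G$ as its $k$-cells, and with only identities above. Like any strict $n$-category it is an $A$-algebra.

\begin{theorem}\label{thm:many}
Let $A$ be an $n$-operad, $2\leq n\leq\omega$, satisfying one of the following conditions.
\begin{enumerate}
\item $A$ agrees with the operad for strict $n$-categories in dimensions $\leq2$.
\item The free algebra $I$ on one object has a $2$-cell, and no composite $\theta(\theta_1,\ldots,\theta_k)$ of $1$-dimensional operations with $\theta\neq1$ is the identity operation $1$.
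\end{enumerate}
Then the category of $A$-algebras has a proper class of symmetric monoidal closed structures with unit $I$, no two of which are monoidally equivalent.
\end{theorem}
\begin{proof}
The supremum of $|\C(D,X\otimes Y)|$ over finitely presentable $D,X,Y$ is a cardinal which is invariant under monoidal equivalence. Let $\two$ be the free algebra on a $1$-cell $f$. It suffices to find, for each cardinal $\lambda$, a structure in which $\two\otimes\two$ has at least $\lambda$ $2$-cells. Let $G$ be free abelian of rank $\lambda$.

(1) Let $H=H_\Gamma$, where $U^+$ and $U^-$ are copies of $\lambda$ and $\rightharpoonup$ is empty. Exchanging $U^+$ and $U^-$ reverses paths and the order of their composites. So it turns $H$-bimaps on $(X,Y)$ into $H$-bimaps on $(Y,X)$, and by lemma(\ref{lem:faces}) it gives a symmetry for $\otimes_H$. There is an $H$-bimap $(\two,\two)\to B^2G$ in which $\chi_{f,f}$ sends $U^+$ to a basis of $G$, and this gives the bound.

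(2) Call a $1$-cell \emph{decomposable} if it is a value of an operation $\theta\neq1$. Let $QX$ be the set of objects and $1$-cells of $X$, with each decomposable $1$-cell identified with its source. There are natural maps $X_0\to QX\xrightarrow{\sigma}X_0$, where $\sigma$ takes sources.

The functor $Q:\C\to\Set$ inverts $\cS$, and it has a right adjoint. This sends $S$ to the algebra with object set $S$, with a copy of $S$ as the $1$-cells $x\to x'$, and with unique higher cells between parallel pairs. An operation $\theta\neq1$ returns the $1$-cell labelled by its own source. The hypothesis on composites of operations makes this an algebra.

Choose a $2$-cell $c$ of $I$, and form $W$ by freely adjoining to $I$ a family of $\lambda$ cells parallel to $c$. Sending them to $c$ gives a retraction $r:W\to I$, and both $I\to W$ and $r$ lie in $\cS$. Put
\[ M=QX\times QY,\qquad N=(X_0\times QY)+(QX\times Y_0). \]
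Let $\Phi(X,Y)=M\cdot I$, mapped to $X\fp Y$ by $\sigma\times\sigma$. Let $\Psi(X,Y)$ be the pushout of $M\cdot W\leftarrow N\cdot W\to N\cdot I$, and let $j$ be induced by $I\to W$. Then $j\in\cS$, and $\Phi$ and $\Psi$ are cocontinuous and invert $\cS$ in each variable. Every $1$-cell of $I$ is the value of a nullary operation, so $QI=1$. Hence when $X$ or $Y$ is $I$, the map $N\to M$ is surjective and $j$ is invertible.

Theorem(\ref{thm:twist}) now gives a biclosed structure. It is symmetric by lemma(\ref{lem:faces}), since the construction treats $X$ and $Y$ alike. The generator $f$ of $\two$ is not decomposable, so $(f,f)\in M$ is outside the image of $N$. The corresponding copy of $W$ is therefore attached freely to $\two\fp\two$, and its new cells can be sent to a basis in $B^2G$.
\end{proof}

Condition (1) covers strict $n$-categories. The second half of condition (2) holds whenever the $1$-dimensional operations form a free operad, so (2) covers bicategories and the Batanin--Leinster weak $n$-categories of \cite{Lei}.

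\section{Uniqueness of the free product}\label{sec:unique}

\subsection{Overview}
Let $\V$ be the category of algebras of an $n$-operad $A$, $1\leq n\leq\omega$, which is \emph{well-pointed} in the sense of \cite{Web}: the free algebra on one object is the terminal algebra $1$. Let $\odot$ be a biclosed monoidal structure on $\V$ with unit $1$. The category $\VCat$ is locally presentable \cite{KL}, and section(\ref{sec:free}) applies to it with $I=1$. Strict $(n{+}1)$-categories and Gray categories arise in this way. So do Weber's \emph{sesqui-$A$-algebras}, which are the case $\odot=\fp$.

We fix a biclosed monoidal structure $\otimes$ on $\VCat$ with unit $1$, so that there are projections $X\leftarrow X\otimes Y\to Y$. For $2$-categories and Gray categories every biclosed structure has unit $1$, by \cite[section 2]{BG}. Anything proved about $\otimes$ also holds for its \emph{reverse} $(X,Y)\mapsto Y\otimes X$.

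\subsection{Squares}
For $C\in\V$ let $\Sigma C$ be the free $\V$-category on objects $0,1$ and a hom $C$ from $0$ to $1$. Write $\vee$ for gluing end to end, and put $\two=\Sigma1$ and $\three=\two\vee\two$. Every $\V$-category is an iterated colimit of objects $\Sigma C$. Indeed it is a coequaliser of free ones, a free one is a colimit of objects $\Sigma C$ and $1$, and $1$ is a retract of $\two$.

\begin{lemma}\label{lem:sides}
The two maps $Y\to\Sigma C\otimes Y$ are isomorphisms onto the full subcategories lying over $0$ and over $1$.
\end{lemma}
\begin{proof}
They are split by the projection, so only surjectivity is at issue. We treat $0$, the other case being dual. Let $m:\Sigma C\to\two\vee\Sigma C$ pick out the long hom and let $r$ collapse $\two$, so that $r\circ m=1$. The $\V$-category $(\two\vee\Sigma C)\otimes Y$ is a pushout of $\two\otimes Y$ and $\Sigma C\otimes Y$, so it is generated by their images. A composite which begins and ends over the first vertex never leaves that vertex. Hence the fibre there is generated by cells from $\two\otimes Y$, and $r\otimes Y$ sends it into $0\otimes Y$. Since $m\otimes Y$ carries the fibre over $0$ into this fibre, the result follows.
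\end{proof}

By this lemma, its reverse and the projections, $\Sigma C\otimes\Sigma D$ is a square. It has objects $00,10,01,11$, trivial endo-homs, sides $C$ and $D$, and a diagonal hom $K(C,D)$ from $00$ to $11$. All its other homs are empty. Composition amounts to two maps
\[ C\odot D\xrightarrow{\ s\ }K(C,D)\xleftarrow{\ t\ }D\odot C, \]
which for the free product form a coproduct diagram. The long diagonal hom of $(\Sigma C\vee\Sigma C')\otimes\Sigma D$ is the pushout of
\begin{equation}\label{eq:long}
C\odot K(C',D)\xleftarrow{\ 1\odot t\ }C\odot D\odot C'\xrightarrow{\ s\odot1\ }K(C,D)\odot C'.
\end{equation}
To see this, place the two squares side by side, with $C\odot C'$ on the long sides and this pushout on the long diagonal. The resulting $\V$-category has the universal property of the pushout of the two squares along $\Sigma D$.

Put $H=K(1,1)$, $e_0=s$ and $e_1=t$. We say that \emph{the square commutes} if $e_0=e_1$. For $1$-cells $f:\two\to X$ and $g:\two\to Y$, the map $f\otimes g$ gives a path $\chi_{f,g}$ from $fg$ to $gf$ in a hom of $X\otimes Y$. It is constant if $f$ or $g$ is an identity.

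\begin{lemma}\label{lem:interval}
$H$ is an interval for which the $\chi_{f,g}$ satisfy (\ref{eq:chi}). Its only objects are $e_0$ and $e_1$, and as paths in $H\odot H$,
\begin{equation}\label{eq:comm}
(H\odot e_0)*(e_1\odot H)=(e_0\odot H)*(H\odot e_1).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{eq:long}), the long arrow $\two\to\three$ in the first variable induces $\Delta:H\to H\vee H$. In the second variable it induces a map $\Delta'$. Both are counital and coassociative because $\two$ is a cocategory. Write $*$ and $*'$ for the two compositions. By naturality the first equation of (\ref{eq:chi}) holds for $*$ and the second for $*'$. For an object $x$ of $H$, $\Delta x$ lies in one of the two copies, and collapsing that copy shows that $x$ is $e_0$ or $e_1$.

A $\V$-functor out of $\three\otimes\three$ is a grid of $1$-cells on vertices $ij$, $0\leq i,j\leq2$, together with four arbitrary paths
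\[ u=\chi_{f',g},\qquad v=\chi_{f,g},\qquad v'=\chi_{f',g'},\qquad w=\chi_{f,g'} \]
with the appropriate ends. Expanding $\chi_{ff',gg'}$ in two ways gives
\[ (fug'*vf'g')*'(gfv'*gwf')=(fug'*'fgv')*(vg'f'*'gwf'). \]
Given paths $u:x_0\to x_1$ and $w:x_1\to x_2$ in some $E\in\V$, form a grid in $\Sigma E$ as follows. Send $21,12,22$ to $1$ and the other vertices to $0$. Send the edges $20\to21$, $11\to21$, $11\to12$, $02\to12$ to $x_0,x_1,x_1,x_2$, and take $v,v'$ constant. The equation becomes $u*'w=u*w$, so $\Delta=\Delta'$.

Next form a grid in $\Sigma H\vee\Sigma H$. Send $00$ to the first vertex, $22$ to the last, and the others to the middle one. Take $v$ and $v'$ to be the identity map of $H$, and $u,w$ constant. The equation becomes (\ref{eq:comm}).
\end{proof}

\subsection{The uniqueness theorem}

\begin{proposition}\label{prop:disc}
If $e_0\neq e_1$ and no $1$-cell of $H$ joins them in either direction, then $\otimes$ is isomorphic to the free product.
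\end{proposition}
\begin{proof}
Every algebra over $H$ is now the coproduct of its two fibres. In particular $K(C,D)=K^0(C,D)+K^1(C,D)$, with $s$ landing in $K^0$ and $t$ in $K^1$. Take $C'=1$ in (\ref{eq:long}). The pushout lies over $H\vee H$, and its fibre over the first vertex is $C\odot K^0(1,D)$. The map $m:\Sigma C\to\Sigma C\vee\two$ picking out the long hom induces a map from $K(C,D)$ to this pushout which lies over $\Delta$. It therefore restricts to
\[ \mu:K^0(C,D)\to C\odot K^0(1,D),\qquad\text{with}\quad\mu\circ s=C\odot s. \]
Let $\pi:K(1,D)\to D$ be the projection and put $\phi=(C\odot\pi)\circ\mu$. Then $\phi\circ s=1$. The retraction of $m$ which collapses $\two$ acts on $C\odot K(1,D)$ as $s\circ(C\odot\pi)$, so also $s\circ\phi=1$.

Thus $s$ is an isomorphism onto $K^0$, and by reversal $t$ is one onto $K^1$. So $\gamma$ is invertible at each $(\Sigma C,\Sigma D)$, and hence everywhere by cocontinuity. Corollary(\ref{cor:initial}) finishes the proof.
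\end{proof}

\begin{theorem}\label{thm:unique}
Suppose that the comparisons $C\fp D\to C\odot D$ in $\V$ are injective on $1$-cells. Then up to isomorphism the free product is the only biclosed monoidal structure on $\VCat$ with unit $1$ whose square does not commute. In particular this holds for Gray categories, and for sesqui-$A$-algebras for every well-pointed $n$-operad $A$.
\end{theorem}
\begin{proof}
By (\ref{eq:comm}) and the hypothesis, the paths $(H\fp e_0)*(e_1\fp H)$ and $(e_0\fp H)*(H\fp e_1)$ in $H\fp H$ agree on the $1$-cells of $H$. Since $e_0\neq e_1$ there is a map $d:H\to\nabla\{e_0,e_1\}\to B^1\mathbb Z$ sending each $1$-cell $e_i\to e_j$ to $j-i$. Define $H\fp H\to B^1\mathbb Z$ to be $d$ on $H\fp e_0$ and constant on the other three copies of $H$. It sends the first path to $d$ and the second to a constant path. So $d$ vanishes on $1$-cells, and proposition(\ref{prop:disc}) applies.
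\end{proof}

The condition on the square is needed, because when $\odot$ is symmetric the usual tensor product of $\V$-categories is also closed. The hypothesis on $\odot$ cannot be dropped either, as the products $\otimes_H$ of strict $n$-categories show.

\section{The biclosed monoidal structures on $2$-categories}\label{sec:class}

\subsection{Overview}
We now take $\V=(\Cat,\times)$. After describing the remaining examples, we show that every biclosed structure is a quotient of some $\otimes_H$. We then use the associator at $(\two,\two,\two)$ to decide which quotients occur.

\subsection{Products of cartesian type}
For $p,q\in\{1,2\}$ define $X\times_{p,q}Y$ as the pushout of
\[ X_p\times Y_q\longleftarrow X_p\fp Y_q\longrightarrow X\fp Y, \]
where $X_1$ is regarded as a locally discrete $2$-category. Thus $\times_{2,2}$ is the cartesian product.

\begin{lemma}\label{lem:pq}
Each $\times_{p,q}$ has a unique associator, making it a biclosed monoidal structure.
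\end{lemma}
\begin{proof}
It is unital and cocontinuous in each variable. It classifies the maps out of $X\fp Y$ under which each cell $\alpha$ of $X_p$ \emph{commutes} with each cell $\beta$ of $Y_q$, meaning that the horizontal composites $\alpha\beta$ and $\beta\alpha$ agree. The cells of $X$ which commute with all of $Y_q$ form a sub-$2$-category, and likewise with the variables exchanged. Moreover for $k=1,2$, $(X\times_{p,q}Y)_k$ is generated by the copies of $X_k$ and $Y_k$. Hence both bracketings of a triple product classify the maps out of $X\fp Y\fp Z$ under which the cells of dimension $\leq p$ in each variable commute with the cells of dimension $\leq q$ in every later variable. Now apply lemma(\ref{lem:faces}).
\end{proof}

\subsection{Admissible cylinders}
Fix a biclosed monoidal structure $\otimes$ on $\TwoCat$, with interval $H$. By lemma(\ref{lem:interval}) there is a natural map $\rho:X\otimes_HY\to X\otimes Y$.

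The $2$-category $\Sigma C\otimes_H\Sigma D$ is also a square with sides $C$ and $D$, since (\ref{eq:chi}) imposes no conditions here. Call its diagonal hom $K_H(C,D)$. A functor $K_H(C,D)\to E$ is a triple $(F_0,F_1,u)$, where $F_0,F_1:C\times D\to E$ are functors and $u$ is a family of paths from $F_0(c,d)$ to $F_1(c,d)$ indexed by the objects $(c,d)$. We call this a \emph{cylinder of shape} $(C,D)$. It is \emph{admissible} if it factors through $\rho:K_H(C,D)\to K(C,D)$.

The functor $K$ preserves connected colimits in each variable. This is because $\Sigma$ does, and because the square with diagonal $\operatorname{colim}K(C,D_i)$ has the universal property of $\operatorname{colim}(\Sigma C\otimes\Sigma D_i)$. In particular $K(C,\three)$ is the pushout of two copies of $K(C,\two)$ along $K(C,1)$.

\begin{lemma}\label{lem:gen}
For $C,D\in\{1,\two\}$ the functor $\rho:K_H(C,D)\to K(C,D)$ is bijective on objects and full. An $H$-bimap $(X,Y)\to Z$ factors through $X\otimes Y$ iff its restriction along each pair of $2$-cells $\Sigma\two\to X$, $\Sigma\two\to Y$ factors through $\Sigma\two\otimes\Sigma\two$, and the factorisation is then unique.
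\end{lemma}
\begin{proof}
The fibres of the projection $K(C,\two)\to\two$ are the two copies of $K(C,1)$, by the argument of lemma(\ref{lem:sides}). Indeed the fibre of $K(C,\three)$ over the first vertex is generated by arrows from the first copy of $K(C,\two)$, and the retraction $\three\to\two$ collapsing the first arrow sends these into $K(C,1)$. The other fibre is dual.

Now let $k$ be an arrow of $K(C,\two)$ lying over $0\to1$. The diagonal of $C$ gives $\Sigma C\to\Sigma C\vee\Sigma C$, and collapsing either copy of $\Sigma C$ is a retraction of this map. The image of $k$ in the pushout (\ref{eq:long}) is a composite of arrows from its two pieces, and exactly one factor lies over $0\to1$. Collapse the square from which that factor comes. This sends that factor into the image of $s$ or $t$, and the others into the fibres.

Thus $K(C,\two)$ is generated by the two copies of $K(C,1)$ and the images of $s$ and $t$, and by reversal the same holds in the other variable. So for $C,D\in\{1,\two\}$ the fibres of $K(C,D)\to C\times D$ are copies of $H$, and together with $s$ and $t$ they generate $K(C,D)$. This proves the first assertion.

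It follows that $\rho$ is an epimorphism at $(\Sigma\two,\Sigma\two)$. Every $2$-category is an iterated colimit of copies of $\Sigma\two$, so $\rho$ is always an epimorphism. A map factors through a colimit of epimorphisms iff its restrictions factor through each of them. The second assertion follows by induction over these colimits, one variable at a time.
\end{proof}

So the bifunctor $\otimes$ is determined by $H$ and the admissible cylinders of shape $(\two,\two)$. Moreover for $C,D\in\{1,\two\}$ admissibility is a set of equations between parallel arrows. It is therefore preserved by all functors and reflected by faithful ones.

A cylinder of shape $(\two,1)$ or $(1,\two)$ is a quadruple $(u,v;a_0,a_1)$, consisting of two paths and two arrows $a_i:u(e_i)\to v(e_i)$. Let $\cL$ and $\cR$ be the classes of admissible quadruples for these two shapes. Each contains every $(u,u;1,1)$. By the pushout descriptions of $K(\three,1)$ and $K(1,\three)$, each is closed under \emph{stacking}:
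\[ (u,v;a_0,a_1),\ (v,w;b_0,b_1)\quad\longmapsto\quad(u,w;a_0b_0,a_1b_1). \]
Call such a class \emph{rigid} if $a_0=a_1$ in each member whose two paths are constant. The \emph{ends} of a cylinder of shape $(C,\two)$ are its two restrictions of shape $(C,1)$.

\begin{lemma}\label{lem:loose}
Suppose that $\cR$ is not rigid. Then it contains all quadruples, and a cylinder of shape $(\two,\two)$ is admissible iff its ends lie in $\cL$. The same holds with the variables exchanged.
\end{lemma}
\begin{proof}
A witness to non-rigidity is a faithful functor out of the free parallel pair of arrows. So the generic quadruple with constant paths lies in $\cR$, and hence all such quadruples do.

Let $C\in\{1,\two\}$, and let $(F_0,F_1,u)$ be an admissible cylinder of shape $(C,\two)$ in $E$. Let $F_0':C\times\two\to E$ agree with $F_0$ on $C\times\{0,1\}$. Then $F_0'$ and $F_0$ are parallel arrows of the functor category $E^C$. With constant paths they form a member of $\cR$, and so give a functor $C\times K(1,\two)\to E$. Together with the given cylinder this defines a functor on the pushout (\ref{eq:long}) with $C'=1$. Restricting along $\Sigma C\to\Sigma C\vee\two$ shows that $(F_0',F_1,u)$ is admissible. Using $\two\vee\Sigma C$ one can change $F_1$ in the same way. Thus admissibility depends only on the ends.

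Now let $\Xi$ be any cylinder of shape $(C,\two)$ whose ends $\Xi^0,\Xi^1$ are admissible. Every small category has a faithful functor to abelian groups, so we may suppose that $\Xi$ takes values there. Let $\Xi'$ be the cylinder with ends $\Xi^1,\Xi^0$ and with zero maps in the direction of the second variable. Then $\Xi\oplus\Xi'$ is isomorphic to a cylinder both of whose ends are $\Xi^0\oplus\Xi^1$. The cylinder obtained from $\Xi^0\oplus\Xi^1$ by precomposing with $K_H(C,\two)\to K_H(C,1)$ is admissible and has these same ends. So $\Xi\oplus\Xi'$ is admissible, and hence so is its summand $\Xi$. The cases $C=1$ and $C=\two$ are the two assertions.
\end{proof}

\subsection{Hexagons}
A \emph{hexagon} in a category $E$ consists of six paths such that $a*b*c$ and $c'*b'*a'$ are defined and have the same source and target. Put
\[ l_0=c'*b',\qquad l_1=b*c,\qquad r_0=a*b,\qquad r_1=b'*a'. \]

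\begin{lemma}\label{lem:hex}
For any hexagon the following are equivalent.
\begin{itemize}
\item[(L)] If $e_0=e_1$ then $l_0=l_1$; and $(l_i,l_j;a(\xi),a'(\xi))\in\cL$ for all $\xi:e_i\to e_j$ in $H$.
\item[(R)] If $e_0=e_1$ then $r_0=r_1$; and $(r_i,r_j;c'(\xi),c(\xi))\in\cR$ for all $\xi:e_i\to e_j$ in $H$.
\end{itemize}
\end{lemma}
\begin{proof}
Form a $2$-category $Z$ on the vertices of a cube with directions $f,g,h$. It has terminal homs along the edges, the hom $H$ along each face diagonal, and the hom $E$ along the long diagonal. Composition of a face with an edge is given by the six paths, placed as
\[ fgh\xrightarrow{a}gfh\xrightarrow{b}ghf\xrightarrow{c}hgf,\qquad fgh\xrightarrow{c'}fhg\xrightarrow{b'}hfg\xrightarrow{a'}hgf. \]
Its faces are six $2$-functors $\two\otimes\two\to Z$.

We ask when these are the restrictions of a $2$-functor on $(\two\otimes\two)\otimes\two$. By (\ref{eq:chi}), an $H$-bimap $(\two\otimes\two,\two)\to Z$ with these faces must have $\chi_{fg,h}=l_0$ and $\chi_{gf,h}=l_1$. If $e_0\neq e_1$ the underlying category of $\two\otimes\two$ is free on its sides, so this bimap exists. If $e_0=e_1$ it exists iff $l_0=l_1$. The non-identity $2$-cells of $\two\otimes\two$ are arrows of $H$, and $\rho$ is invertible at $(\two,\two)$ and when a variable is $1$. So by lemma(\ref{lem:gen}) the six faces extend iff (L) holds.

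In the same way they extend over $\two\otimes(\two\otimes\two)$ iff (R) holds, since $\chi_{f,gh}=r_0$ and $\chi_{f,hg}=r_1$. The associator is an isomorphism which preserves faces, so the two conditions are equivalent.
\end{proof}

Write $\iota$ for the identity functor of $H$ regarded as a path, and $\bar e_i$ for the constant path at $e_i$.

\begin{lemma}\label{lem:one}
If $e_0=e_1$ then $H=1$.
\end{lemma}
\begin{proof}
In $H$ take $b=c'=\iota$ and the other four paths constant. Then $l_0=l_1=\iota$ and (L) holds. By (R), $\iota=r_0=r_1$ is constant.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $e_0\neq e_1$ and that $\cL$ or $\cR$ is rigid. Then $H$ is a connected preorder, and in every member $(u,v;a_0,a_1)$ of $\cL$ or $\cR$ the arrows $a_i$ form a natural transformation $u\Rightarrow v$.
\end{lemma}
\begin{proof}
By reversal we may suppose that $\cL$ is rigid. Consider two hexagons in $H$: one with $b=a'=\iota$ and one with $a=b'=\iota$, the remaining paths being constant. In both, $r_0=r_1=\iota$ and (R) holds. So (L) provides the following members of $\cL$:
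\[ \begin{array}{lll}
(\bar e_0,\iota;1,\xi),&(\iota,\bar e_1;\xi,1)&\text{for }\xi:e_0\to e_1,\\
(\bar e_1,\iota;\xi,1),&(\iota,\bar e_0;1,\xi)&\text{for }\xi:e_1\to e_0,\\
(\bar e_0,\bar e_0;1,\xi)&&\text{for }\xi:e_0\to e_0,\\
(\bar e_1,\bar e_1;\xi,1)&&\text{for }\xi:e_1\to e_1.
\end{array} \]
By rigidity and the last two rows, $H$ has only identity endomorphisms.

Let $(u,v;a_0,a_1)\in\cL$, and let $\xi,\zeta:e_i\to e_j$ with $i\neq j$. From the appropriate row take the image under $u$ of the first entry for $\xi$, and the image under $v$ of the second entry for $\zeta$. Stack these on either side of the given quadruple. The result has constant paths, so rigidity gives
\[ u(\xi)\,a_j=a_i\,v(\zeta). \]
For the quadruple $(\iota,\iota;1,1)$ this says that $\xi=\zeta$, so $H$ is a preorder. For a general member of $\cL$ it is then naturality.

If $H$ were discrete then $K_H(\two,1)=\two+\two$ would be a preorder. Every quadruple would then lie in $\cL$, contrary to rigidity. So $H$ is connected.

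Finally suppose that $\cR$ is not rigid. By lemma(\ref{lem:loose}) every hexagon satisfies (R), and hence (L). In the group $\mathbb Z$, let $a$ send $e_i\to e_j$ to $j-i$, and let the other five paths be constant. Then (L) gives a member of $\cL$ with constant paths and arrows $\pm1$ and $0$, a contradiction. So $\cR$ is rigid, and by reversal its members are natural too.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Every biclosed monoidal structure on $\TwoCat$ is isomorphic to exactly one of the following.
\begin{enumerate}
\item The twisted free products $\otimes_{H_\Gamma}$, one for each isomorphism class of inversion graphs $\Gamma$. The empty graph gives the free product.
\item The lax, oplax and pseudo Gray tensor products.
\item The products $\times_{1,1}$, $\times_{1,2}$, $\times_{2,1}$ and the cartesian product $\times_{2,2}$.
\end{enumerate}
\end{theorem}
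\begin{proof}
All of these are biclosed monoidal structures, by proposition(\ref{prop:H}), Gray's theorem and lemma(\ref{lem:pq}). Each has only one associator. For the Gray products this follows from lemma(\ref{lem:faces}), because their triple products are quotients of those of $\otimes_H$ and so have jointly epimorphic faces. It therefore suffices to identify the unital bifunctor of a given structure $\otimes$.

Suppose that $e_0\neq e_1$, so that $H$ is a two-object interval by lemma(\ref{lem:interval}). If neither $\cL$ nor $\cR$ is rigid, then all cylinders of shape $(\two,\two)$ are admissible by lemma(\ref{lem:loose}). So $\rho$ is invertible, and by proposition(\ref{prop:intervals}) we are in case (1). Otherwise lemma(\ref{lem:rigid}) shows that $H$ is one of the three connected preorders, each of which has a unique interval structure. It also shows that $\rho$ induces a functor $\two\times\two\times H\to K(\two,\two)$. This is full and bijective on objects, and its domain is a preorder, so it is invertible. Thus the admissible cylinders are exactly the natural ones, and by lemma(\ref{lem:gen}) we are in case (2).

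Suppose that $e_0=e_1$. Then $H=1$ by lemma(\ref{lem:one}), and all paths are constant. If $\cL$ is rigid then $K(\two,1)=\two$, and if not then $\cL$ contains all quadruples. The same goes for $\cR$. If both are rigid then $s=t$, so $K(\two,\two)=\two\times\two$. If either is not rigid, lemma(\ref{lem:loose}) determines the admissible cylinders of shape $(\two,\two)$. So $\otimes$ is determined by which of $\cL$ and $\cR$ are rigid. For $\times_{p,q}$, the class $\cL$ is rigid iff $p=2$, and $\cR$ is rigid iff $q=2$. Hence we are in case (3).

Finally, the interval $H$ and the rigidity of $\cL$ and $\cR$ are invariant under isomorphism, and they distinguish all the structures listed.
\end{proof}

Recall that in Lack's model structure on $\TwoCat$ \cite{Lack} the weak equivalences are the biequivalences, and a $2$-category is cofibrant iff its underlying category is free on a graph. It is a monoidal model category for the pseudo Gray product by \cite[theorem 7.5]{Lack}, and for the lax and oplax products by \cite{AL}.

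\begin{corollary}\label{cor:gray}
The three Gray products are the only biclosed structures for which $\TwoCat$, with Lack's model structure, is a monoidal model category. The pseudo Gray product is the only symmetric one.
\end{corollary}
\begin{proof}
In such a structure $\two\otimes\two$ is cofibrant, which excludes case (3). Suppose that we are in case (1). Let $E$ be the locally chaotic $2$-category on the free category with generators $g:0\to1$ and $g':1\to0$. Then $E\to1$ is a biequivalence between cofibrant objects. So for cofibrant $X$ the projection $X\otimes E\to X$ is a biequivalence, and in particular locally fully faithful.

Taking $X=\two$ gives a $2$-cell $\theta:fg\Rightarrow gf$. Let $\alpha$ be the generating $2$-cell of $\Sigma\two$, and let $\theta_0,\theta_1$ be the images of $\theta$ in $\Sigma\two\otimes E$ at the source and target of $\alpha$. By local faithfulness, $\alpha g$ followed by $\theta_1$ equals $\theta_0$ followed by $g\alpha$. But there is an $H$-bimap $(\Sigma\two,E)\to B^2\mathbb Z$ with $F(\alpha,0)=1$ and all other data trivial. It sends these two composites to $1$ and $0$, a contradiction.

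A symmetry induces an automorphism of $H$ exchanging $e_0$ and $e_1$. This excludes the lax and oplax products.
\end{proof}

\begin{remark}
The preprint \cite{Tay} asserts that a further ``flexible'' tensor product $\boxtimes$ is a symmetric monoidal closed model structure on $\TwoCat$. Its closedness is incompatible with lemma(\ref{lem:interval}), since $\two\boxtimes\two$ has three diagonal $1$-cells. One can also see this directly. The extra diagonal which $\three\boxtimes\two$ attaches to the long arrow of $\three$ is not generated by the two copies of $\two\boxtimes\two$, so $-\boxtimes\two$ does not preserve the pushout $\three=\two\vee\two$.
\end{remark}

\end{document}
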